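\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title[Expansions of one with arbitrary signs]{Expansions of one in Cantor and alternate bases with arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Steiner determined the possible expansions of $1$ in a negative real base and showed that each of them belongs to only one base.
We extend his theorem to bases whose size and sign vary with the position.
For periodic bases, we obtain a characterization for every period and all signs.
The bases with given expansions of $1$ form a simplex, and we find its largest possible dimension for each pattern of signs.
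In particular, uniqueness holds for all negative bases of period $p$ if and only if $p \le 3$.
For arbitrary sequences of bases, a purely combinatorial characterization and uniqueness hold when the growth rate exceeds the golden ratio, and both fail at the golden ratio.
\end{abstract}
\maketitle

\section{Introduction}
R\'enyi's expansions in a base $\beta>1$ \cite{Renyi} are governed by one sequence, the quasi-greedy expansion of~$1$.
By Parry \cite{Parry60}, the sequences arising in this way are those that have infinitely many non-zero terms and no lexicographically larger tail.
The expansions in base $-\beta$ of Ito and Sadahiro \cite{IS} are generated, after the change of variable in \cite{LS}, by the map $x\mapsto -\beta x+\lfloor\beta x\rfloor+1$ of $(0,1]$.
Steiner \cite[Theorem~2]{Steiner} proved that a sequence $a$ is the expansion of $1$ in some base $-\beta<-1$, which is then unique, if and only if three conditions hold for the alternating lexicographic order.
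First, no tail of $a$ is larger than~$a$.
Second, $a$ is larger than the fixed point $u$ of the substitution $1\mapsto100$, $0\mapsto1$.
Third,
\begin{equation}\label{e:steiner}
a\notin\{w_1\cdots w_k,\ w_1\cdots w_{k-1}(w_k-1)0\}^\omega\setminus\{\overline{w_1\cdots w_k}\}\quad\mbox{whenever}\ \overline{w_1\cdots w_k}>u.
\end{equation}
Barnsley, Steiner and Vince \cite{BSV} obtained a theorem of this kind for all maps with constant slope and one discontinuity.

Caalim and Demegillo \cite{CD} and Charlier and Cisternino \cite{CC} let the base depend on the position, with negative entries permitted in \cite{CD}.
Such a sequence of bases is called a Cantor real base, and an alternate base if it is periodic.
For positive alternate bases, Parry's theorem was extended only recently.
Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a \cite{CKMP} proved that a base exists under the lexicographic conditions, and \v{S}\v{t}ov\'{\i}\v{c}ek and Pelantov\'a \cite{SP} proved that it is unique.
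Here we treat arbitrary signs.

Fix signs $s_0,s_1,\ldots\in\{1,-1\}$ and put $\delta_n=(1-s_n)/2$.
A \emph{base} is a sequence $\bbeta=(s_n\beta_n)_{n\ge0}$ with $\beta_n\ge1$ and $B_n=\beta_0\cdots\beta_{n-1}\to\infty$.
Its \emph{growth rate} is $g(\bbeta)=\limsup B_n^{1/n}$.
For $x\in(0,1]$, the equation
\begin{equation}\label{e:T}
\beta_nx=d_n(x)+\delta_n+s_nT_n(x)
\end{equation}
defines an integer $d_n(x)\ge0$ and a point $T_n(x)\in(0,1]$.
The \emph{expansion} of $x$ at position $i$ has the digits $d_n(T_{n-1}\cdots T_i(x))$, $n\ge i$.
Constant bases give the two expansions above.

A \emph{list} is a family $\ba=(a^i)_{i\ge0}$ of sequences $a^i=a^i_ia^i_{i+1}\cdots$ of non-negative integers.
The \emph{list of a base} consists of the expansions of $1$ at all positions~$i$.
We have $\beta_n=1$ exactly when $a^n=\delta_na^{n+1}$, so entries $\pm1$, which are convenient in the proofs, can be recognized and excluded if desired.

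For sequences or words starting at position $i$, we write $x<y$ if $s_i\cdots s_{n-1}(y_n-x_n)>0$ at the first position $n$ where they differ.
We put $x_{\ge n}=x_nx_{n+1}\cdots$.
A list is \emph{admissible} if, for all $n\ge i\ge0$,
\begin{equation}\label{e:adm}
a^i_{\ge n}\le a^n,\qquad\mbox{and}\quad a^n_n\ge1\ \mbox{unless}\ s_n=1\ \mbox{and}\ a^n=0a^{n+1}.
\end{equation}
Expansions increase with the number expanded, hence the list of a base is admissible.
For an admissible list, let $X_i$ be the set of sequences $x_ix_{i+1}\cdots$ of non-negative integers with $x_{\ge n}\le a^n$ for all $n\ge i$.
Let $N_n$ be the number of prefixes of length $n$ of elements of~$X_0$, and put $g(\ba)=\limsup N_n^{1/n}$.

The blocks in \eqref{e:steiner} generalize as follows.
The \emph{companion} of a word $w=w_k\cdots w_{j-1}$ is
\[
\tilde w=w_k\cdots w_{j-2}\,(w_{j-1}+s_{j-1})\,0\cdots0.
\]
The appended zeros run from position $j$ up to and including the first $m\ge j$ with $s_m=-1$, and continue forever if there is no such~$m$.
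We say that $\ba$ is \emph{derived from} a list $\bb$ if there are a set $D$ of positions and non-empty words $w^k$ with $b^k=w^k\,b^{k+|w^k|}$ for $k\in D$, such that every $a^i$ is a concatenation of blocks in which
\begin{equation}\label{e:blocks}
\mbox{a block starting at $k$ is}\quad w^k\ \mbox{or}\ \tilde w^k\ \mbox{if}\ k\in D,\qquad b^k\ \mbox{if}\ k\notin D.
\end{equation}
A pair $(i,n)$ is \emph{marked} if $a^i_n$ is one of the appended zeros of a block~$\tilde w^k$.
Thus $\ba\ne\bb$ if and only if some pair is marked.
A list is \emph{irreducible} if it is derived from no other list.

Our first theorem needs no periodicity.
Throughout, $\phi=(1+\sqrt5)/2$.

\begin{theorem}\label{t:cantor}
An admissible list $\ba$ with $g(\ba)>\phi$ is the list of a base if and only if it is irreducible.
The base is then unique and has growth rate $g(\ba)$.
Every base with growth rate larger than $\phi$ is obtained in this way.
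\end{theorem}

The hypothesis $g(\ba)>\phi$ holds for example when $a^n_n\ge2$ for all~$n$.
For alternate bases, we cover all growth rates.
Let the signs have period~$p$, not necessarily minimal, and call $\ba$ \emph{$p$-periodic} if $a^{i+p}_{n+p}=a^i_n$ for all $n\ge i$.
A \emph{reduction} of an admissible $p$-periodic list $\ba$ is an admissible $p$-periodic list $\bb$ with $g(\bb)=g(\ba)$ from which $\ba$ is derived.
The idea of comparing growth rates comes from \cite[Definition~1]{BSV}.
We call $\ba$ \emph{prime} if it is its only reduction.

\begin{theorem}\label{t:char}
Let the signs and the list $\ba$ be $p$-periodic.
\begin{enumerate}
\item $\ba$ is the list of exactly one $p$-periodic base if and only if it is admissible, $g(\ba)>1$, and it is prime.
\item $\ba$ is the list of at least one $p$-periodic base if and only if it is admissible, $g(\ba)>1$, and no pair is marked by all its prime reductions.
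\end{enumerate}
\end{theorem}

We will see that the pairs marked by a prime reduction do not depend on the choice of blocks.
Steiner's theorem corresponds to $p=1$, $s_0=-1$, and the results of \cite{CKMP,SP} quoted above correspond to positive signs; see Remark~\ref{r:known}.
In those cases, the two parts of Theorem~\ref{t:char} describe the same lists.
This is false in general.
The two bases with periods
\[
\big(-\tfrac87,-\tfrac{21}{17},-\tfrac{17}{15},-\tfrac54\big)\quad\mbox{and}\quad\big(-\tfrac{17}{15},-\tfrac54,-\tfrac87,-\tfrac{21}{17}\big)
\]
both have $a^0=a^2=11\,\overline{1100}$ and $a^1=a^3=100\,\overline{0011}$, as one checks from \eqref{e:T}.

The next two theorems say how far uniqueness can fail.
Let $\alpha$ be the largest size of a set of residues $k$ modulo $p$ with $s_k=-1$ in which no two distinct elements are consecutive.

\begin{theorem}\label{t:simplex}
Let $\ba$ be the list of a $p$-periodic base.
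All $p$-periodic bases with the same signs and list $\ba$ have growth rate $g(\ba)$, and their vectors $(1/B_1,\ldots,1/B_p)$ form the relative interior of a simplex.
If this simplex has $r\ge2$ vertices, then
\[
r\le\alpha\qquad\mbox{and}\qquad g(\ba)^r<\phi.
\]
\end{theorem}

\begin{theorem}\label{t:sharp}
The bounds in Theorems~\ref{t:cantor} and~\ref{t:simplex} are optimal in the following sense, even among bases with $\beta_n>1$ for all~$n$.
\begin{enumerate}
\item For negative signs, there is a list with growth rate $\phi$ that is not irreducible and is the list of uncountably many bases.
\item For every $p$-periodic sequence of signs with $\alpha\ge2$, some $p$-periodic base has $r=\alpha$.
\item Every $r\ge2$ occurs for periodic bases with negative signs and growth rate arbitrarily close to $\phi^{1/r}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The $p$-periodic bases with given signs have pairwise distinct lists if and only if any two negative positions are consecutive modulo~$p$.
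For negative alternate bases, this means that $p\le3$.
For all periods and signs, a $p$-periodic base with growth rate at least $\sqrt\phi$ shares its list with no other $p$-periodic base with these signs, and $\sqrt\phi$ is the smallest constant with this property.
\end{corollary}

We do not characterize the non-periodic lists with $g(\ba)\le\phi$.
Remark~\ref{r:series} shows that, in general, the existence of a base can depend on the convergence of a series.

The proofs are self-contained, but they use three classical ideas.
We follow images of intervals as in Hofbauer's Markov diagram \cite{Hofbauer}, we obtain lengths by counting words as Parry \cite{Parry66} and Milnor and Thurston \cite{MT} do, and we count invariant sets by means of discontinuities as Li and Yorke \cite{LY} do.

\section{Proof of Theorem~\ref{t:cantor}}
The problem becomes linear when we write $\beta_n=\ell_n/\ell_{n+1}$.
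A \emph{solution} of a list $\ba$ is a non-increasing sequence $\ell=(\ell_n)_{n\ge0}$ of positive numbers tending to $0$ for which there are numbers $t^i_n$, $n\ge i\ge0$, with
\begin{equation}\label{e:sol}
t^i_i=\ell_i,\qquad t^i_n=(a^i_n+\delta_n)\,\ell_{n+1}+s_nt^i_{n+1},\qquad 0\le t^i_n\le\ell_n.
\end{equation}
These numbers are necessarily $t^i_n=v_\ell(a^i_{\ge n})$, where
\[
v_\ell(x_nx_{n+1}\cdots)=\sum_{k=n}^\infty s_n\cdots s_{k-1}\,(x_k+\delta_k)\,\ell_{k+1}.
\]
A solution is \emph{proper} if all $t^i_n$ are positive.
We identify $\ell$, up to a constant factor, with the base given by $\beta_n=\ell_n/\ell_{n+1}$.
By \eqref{e:T}, this base has the list $\ba$ if and only if $\ell$ is a proper solution of~$\ba$.

\begin{lemma}\label{l:derived}
If $\ell$ is a solution of $\ba$, then $\ba$ is derived from the list of~$\ell$.
Conversely, if $\ba$ is derived from $\bb$, then every solution $\ell$ of $\bb$ is a solution of $\ba$, with $t^i_n=0$ for all marked pairs.
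If $\ell$ is proper for $\bb$, then $t^i_n>0$ for all other pairs.
\end{lemma}

\begin{proof}
Let $\ell$ be a solution of $\ba$, and let $\bb$ be its list.
Let $D$ be the set of $k$ such that $T_{j-1}\cdots T_k(1)=1$ for some $j>k$, and put $w^k=b^k_k\cdots b^k_{j-1}$ for the least such~$j$.
Fix $i$ and set $\tau_n=t^i_n/\ell_n$, so that $\beta_n\tau_n=a^i_n+\delta_n+s_n\tau_{n+1}$.
If $\tau_n>0$, then $(a^i_n,\tau_{n+1})$ is either $(d_n(\tau_n),T_n(\tau_n))$ or $(d_n(\tau_n)+s_n,0)$, and the second case requires $T_n(\tau_n)=1$.
If $\tau_n=0$, then $a^i_n=0$ and $\tau_{n+1}=\delta_n$.
Hence, whenever $\tau_k=1$, the sequence $a^i$ continues with a block as in \eqref{e:blocks}, and $\tau$ equals $1$ again after this block if the block is finite.

For the converse, put $t^i_n=0$ if $(i,n)$ is marked.
Otherwise put $t^i_n=v_\ell(b^k_{\ge n})$, where $k$ is the start of the block of $a^i$ containing position~$n$.
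These numbers satisfy \eqref{e:sol} by the definition of the companion.
\end{proof}

From now on, $\ba$ is admissible.
The set $X_i$ is compact with maximum $a^i$, and $0X_{i+1}\subseteq X_i$ by \eqref{e:adm}.
Its minimum $z^i$ is therefore $0z^{i+1}$ if $s_i=1$ and $0a^{i+1}$ if $s_i=-1$.

An \emph{interval} in $X_i$ is a set $I=[x,y]=\{\xi\in X_i: x\le\xi\le y\}$ with $x\le y$ in~$X_i$.
Its \emph{descendants} at position $n$ are the non-empty sets $\{\xi\in X_n: w\xi\in I\}$, counted once for each word $w$ of length $n-i$.
They are called \emph{children} if $n=i+1$, and \emph{full} if they equal~$X_n$.
If $x_i=y_i$, then the only child of $I$ is the interval with endpoints $x_{\ge i+1}$ and $y_{\ge i+1}$.
Otherwise the children are $y_i-x_i-1$ full intervals together with
\begin{equation}\label{e:children}
[z^{i+1},\xi]\ \mbox{and}\ [\xi',a^{i+1}],\qquad\mbox{where}\quad(\xi,\xi')=\begin{cases}(y_{\ge i+1},x_{\ge i+1})&\mbox{if}\ s_i=1,\\(x_{\ge i+1},y_{\ge i+1})&\mbox{if}\ s_i=-1.\end{cases}
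\end{equation}
If $x=z^i$, then one of these two intervals is full.
This is where the golden ratio enters.

\begin{lemma}\label{l:fib}
An interval in $X_i$ has at most $\phi^{n-i+1}$ descendants at position $n$ that are reached without meeting a full descendant at any of the positions $i+1,\ldots,n$.
\end{lemma}

\begin{proof}
Give an interval in $X_k$ the weight $1$ if it contains $z^k$, and the weight $\phi$ otherwise.
An interval of weight $1$ has at most one non-full child.
The non-full children of any interval have total weight at most $1+\phi=\phi^2$, by \eqref{e:children}.
So each step multiplies the total weight by at most~$\phi$.
\end{proof}

\begin{lemma}\label{l:value}
For every solution $\ell$, the series $v_\ell$ defines a continuous non-decreasing map of $X_i$ onto $[0,\ell_i]$.
The length $|[x,y]|_\ell=v_\ell(y)-v_\ell(x)$ of an interval is the sum of the lengths of its children.
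\end{lemma}

\begin{proof}
We have $v_\ell(z^n)=0$ and $v_\ell(a^n)=\ell_n$, and the tails at position $k$ of these two sequences have values in $[0,\ell_k]$.
Let $x\in X_i$ and $m>i$.
Put $c_m=0$ and $c_n=(x_n+\delta_n)\ell_{n+1}+s_nc_{n+1}$ for $i\le n<m$.
We show by downward induction that $-\ell_m\le c_n\le\ell_n+\ell_m$.

Let $y\in\{z^n,a^n\}$.
If $x$ and $y$ agree at the positions $n,\ldots,m-1$, then $|c_n-v_\ell(y)|\le\ell_m$.
Otherwise, with $k$ the first of these positions where they differ,
\[
c_n-v_\ell(y)=s_n\cdots s_{k-1}\Big((x_k-y_k)\,\ell_{k+1}+s_k\big(c_{k+1}-v_\ell(y_{\ge k+1})\big)\Big),
\]
and $|c_{k+1}-v_\ell(y_{\ge k+1})|\le\ell_{k+1}+\ell_m$.
As $z^n\le x_{\ge n}\le a^n$, the claim follows.

Now $c_i$ is a partial sum of $v_\ell(x)$, and it differs from the earlier partial sums by the numbers $\pm c_n$.
Hence the series converges to a number in $[0,\ell_i]$.
Comparing two sequences at their first difference then shows that $v_\ell$ is non-decreasing.
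Sequences that agree before position $n$ have values at distance at most $\ell_n$, which gives continuity.
Additivity follows directly from \eqref{e:children}.
It implies that $v_\ell(X_i)$ has no gap longer than $\ell_n$, for any~$n$, so $v_\ell$ is onto.
\end{proof}

For an interval $I$ in $X_0$, let $N_n(I)$ be the number of its descendants at position $n$, and $\Phi_n(I)$ the number of full ones.
Sorting descendants by their last full ancestor, we get from Lemmas~\ref{l:fib} and~\ref{l:value} that
\begin{gather}
N_n(I)\le\phi^{n+1}+\sum_{m=1}^n\Phi_m(I)\,\phi^{n-m+1},\label{e:count}\\
\Phi_n(I)\,\ell_n\le|I|_\ell\le N_n(I)\,\ell_n\quad\mbox{for every solution}\ \ell.\label{e:length}
\end{gather}
Taking $I=X_0$, we see that the base $\bbeta$ given by any solution satisfies
\begin{equation}\label{e:growth}
g(\bbeta)\le g(\ba)\le\max\{g(\bbeta),\phi\}.
\end{equation}

If the signs and $\ba$ are $p$-periodic, we call a solution \emph{principal} if $\ell_0=1$ and $\ell_{n+p}=g(\ba)^{-p}\ell_n$ for all~$n$.

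\begin{lemma}\label{l:exist}
If $g(\ba)>\phi$, then $\ba$ has a solution.
If the signs and $\ba$ are $p$-periodic and $g(\ba)>1$, then $\ba$ has a principal solution.
\end{lemma}

\begin{proof}
For $n\le m$, let $L^m_n$ be the number of prefixes of length $m-n$ of elements of~$X_n$.
For $x\in X_n$, let $V^m(x)$ be $\frac12$ plus the number of these prefixes that are smaller than $x_n\cdots x_{m-1}$.
Sorting by the first digit gives, for $n<m$,
\begin{equation}\label{e:V}
\begin{gathered}
V^m(x)=(x_n+\delta_n)L^m_{n+1}+s_nV^m(x_{\ge n+1}),\\
0\le V^m(x)\le V^m(a^n)=L^m_n-\tfrac12,\qquad L^m_{n+1}\le L^m_n\le(a^n_n+1)L^m_{n+1}.
\end{gathered}
\end{equation}

Let $g(\ba)>\phi$.
Along a subsequence of the $m$, all quotients $L^m_n/N_m$ and $V^m(a^i_{\ge n})/N_m$ converge.
Their limits $\ell_n$ and $t^i_n$ satisfy \eqref{e:sol}, and $\ell$ is positive and non-increasing with $\ell_0=1$.
Moreover, $\Phi_n(X_0)L^m_n\le N_m$, and $\Phi_n(X_0)$ is unbounded by \eqref{e:count}.
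Thus $\ell_n\to0$.

In the periodic case, put $g=g(\ba)$.
The sequence $N_m$ is non-decreasing and $N_{(j+k)p}\le N_{jp}N_{kp}$, so $N_{kp}\ge g^{kp}$.
Therefore $\sum_mN_m\zeta^m\to\infty$ as $\zeta$ increases to $1/g$, whereas $\sum_m\zeta^m$ stays bounded.
Multiply \eqref{e:V} by $\zeta^m$, sum over $m>n$, divide by $\sum_mN_m\zeta^m$, and let $\zeta\to1/g$ along a sequence for which all the quotients converge.
Finitely many terms do not affect the limits, so we obtain \eqref{e:sol} as before.
Finally, $L^{m+p}_{n+p}=L^m_n$ gives $\ell_{n+p}=g^{-p}\ell_n$.
\end{proof}

We now prove Theorem~\ref{t:cantor}.
The assertions on growth rates follow from \eqref{e:growth}.
Let $g(\ba)>\phi$.
If $\ba$ is irreducible, then it is the list of a base by Lemmas~\ref{l:exist} and~\ref{l:derived}.

Conversely, let $\ell$ be a proper solution, and let $\ba$ be derived from~$\bb$.
Let $R_k$ be the set of tails $a^i_{\ge k}$ such that a block of $a^i$ starts at~$k$.
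It contains~$a^k$.
Put
\[
\epsilon_k=\max_{x\in R_k}\big(\ell_k-v_\ell(x)\big)\in[0,\ell_k],\qquad\epsilon_\infty=0.
\]
If $k\notin D$, then $R_k$ has one element and $\epsilon_k=0$.
If $k\in D$, put $j=k+|w^k|$ and $j'=k+|\tilde w^k|$, so that $k<j<j'\le\infty$.
With $c=v_\ell(w^ka^j)$ and $\sigma=s_k\cdots s_{j-1}$, we have
\[
v_\ell(w^ky)=c-\sigma\big(\ell_j-v_\ell(y)\big),\qquad v_\ell(\tilde w^ky)=c+\sigma\big(\ell_{j'}-v_\ell(y)\big)
\]
for $y\in R_j$ and $y\in R_{j'}$ respectively, and $v_\ell(\tilde w^k)=c$ if $j'=\infty$.
So $v_\ell(R_k)$ has diameter at most $\epsilon_j+\epsilon_{j'}$.
As this set contains $\ell_k$, we get $\epsilon_k\le\epsilon_j+\epsilon_{j'}$.

For any $n$, we have $\epsilon_k\le\ell_n$ for $k\ge n$, and downward induction gives $\epsilon_k\le\phi^{n+1-k}\ell_n$ for $k\le n$.
Since $\liminf\phi^n\ell_n=0$ by \eqref{e:growth}, all $\epsilon_k$ vanish.
A marked pair would then have $t^i_n=0$, which is excluded.
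Hence $\bb=\ba$, and $\ba$ is irreducible.

It remains to prove uniqueness.
Suppose that there are two solutions $\ell\ne\ell'$ with $\ell_0=\ell'_0=1$.
The positivity of a solution follows from $\ell_0=1$ and \eqref{e:sol}, which gives $\ell_n\le(a^n_n+1)\ell_{n+1}$.
Therefore the solutions on the line through $\ell$ and $\ell'$ form a compact segment, and we may assume that $\ell$ and $\ell'$ are its endpoints.

Write $B_n=1/\ell_n$ and $B'_n=1/\ell'_n$, and fix $\gamma$ with $\phi<\gamma<g(\ba)$.
By \eqref{e:growth}, the sequence $\gamma^{-n}\max\{B_n,B'_n\}$ is unbounded, so infinitely many of its terms exceed all earlier ones.
After exchanging $\ell$ and $\ell'$ if necessary, there are thus infinitely many $n$ with $B_n\ge\gamma^{n-m}B'_m$ for all $0\le m\le n$.
For these $n$ and any interval $I$ in $X_0$, \eqref{e:count} and \eqref{e:length} give
\[
|I|_\ell\le\frac{\phi^{n+1}}{B_n}+|I|_{\ell'}\sum_{m=1}^n\frac{B'_m}{B_n}\,\phi^{n-m+1}\le\frac{\phi^{n+1}}{\gamma^n}+M\,|I|_{\ell'},\qquad M=\frac{\phi}{1-\phi/\gamma}.
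\]
Hence $|I|_\ell\le M|I|_{\ell'}$.
Each of the quantities $t^i_n$, $\ell_n-t^i_n$ and $\ell_n-\ell_{n+1}$ is the length of an interval $J$ in $X_n$ that does not depend on the solution, and thus of the interval $0^nJ$ in~$X_0$.
It follows that $(M\ell'-\ell)/(M-1)$ is a solution.
It lies beyond the endpoint $\ell'$, a contradiction.
Theorem~\ref{t:cantor} is proved.

\section{Proof of Theorem~\ref{t:simplex}}\label{s:simplex}
Let $\bbeta$ be a $p$-periodic base with list $\ba$ and growth rate~$g$.
Lengths refer to the proper solution $\ell_n=1/B_n$ unless indicated otherwise.

\begin{lemma}\label{l:short}
There are a multiple $m$ of $p$ and numbers $\eta>0$, $K<g^m$ such that every interval in $X_{km}$ of length less than $\eta g^{-km}$ has at most $K$ descendants at position $(k+1)m$.
\end{lemma}

\begin{proof}
Consider first intervals of length~$0$.
They have no full children.
Call such an interval in $X_n$ \emph{special} if one of its endpoints is $z^n$ or a tail $a^i_{\ge n}$.
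If a special interval has one child, then this child is special.
If it has two children, then it does not contain $z^n$, so one of $\xi,\xi'$ in \eqref{e:children} is a tail $a^i_{\ge n+1}$.
Since $v_\ell(\xi)=0$ and $\ell$ is proper, this tail is~$\xi'$.
Its value is $\ell_{n+1}$, so it is the expansion of~$1$, and the child $[\xi',a^{n+1}]$ is a single point.
The other child is special.
Thus a special interval has at most $m+1$ descendants after $m$ steps.
Any interval of length $0$ has at most $2m+2$, because its first branching produces two special intervals.

Choose $m$ with $K=2m+4<g^m$.
By periodicity, we may assume that $k=0$.
The prefixes of length $m$ divide $X_0$ into intervals, which we call cylinders.
Let $\eta$ be the least positive length of a cylinder.
An interval of length less than $\eta$ meets at most two cylinders of positive length.
All cylinders of length $0$ that it meets lie in one fibre of $v_\ell$, which is an interval of length~$0$.
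So it meets at most $K$ cylinders.
\end{proof}

Call an interval in $X_{jm}$ \emph{long} if its length is at least $\eta g^{-jm}$.
An interval $I$ in $X_0$ has at most $|I|_\ell\,g^{jm}/\eta$ long descendants at position~$jm$.
Sorting the descendants at position $km$ by the last $j<k$ with a long ancestor, we obtain
\[
N_{km}(I)\le K^k+\sum_{j=0}^{k-1}\frac{|I|_\ell\,g^{jm}}{\eta}\,N_mK^{k-j-1}\le K^k+M\,|I|_\ell\,g^{km},\qquad M=\frac{N_m}{\eta\,(g^m-K)}.
\]
With \eqref{e:growth}, this shows that $g(\ba)=g$.
Hence the $p$-periodic bases with list $\ba$ are exactly the proper principal solutions.
With \eqref{e:length}, it also shows that
\begin{equation}\label{e:lip}
|I|_{\ell'}\le M\,|I|_\ell\quad\mbox{for every principal solution}\ \ell'.
\end{equation}
By prefixing zeros, \eqref{e:lip} extends to intervals in any~$X_n$.

For a principal solution $\ell'$, define $h_n$ on $[0,1]$ by $h_n(v_\ell(x)/\ell_n)=v_{\ell'}(x)/\ell_n$ for $x\in X_n$.
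By Lemma~\ref{l:value} and \eqref{e:lip}, this function is well defined, non-decreasing and $M$-Lipschitz.
We have $h_n(0)=0$, $h_{n+p}=h_n$ and, since expansions at position $n$ lie in $X_n$,
\begin{equation}\label{e:h}
\beta_nh_n(t)=(d_n(t)+\delta_n)\,h_{n+1}(1)+s_nh_{n+1}(T_n(t))\qquad(0<t\le1).
\end{equation}
The derivatives $f_n=h_n'$ are therefore bounded non-negative functions satisfying, almost everywhere,
\begin{equation}\label{e:f}
f_n=f_{n+1}\circ T_n,\qquad f_{n+p}=f_n,\qquad\textstyle\int_0^1f_0=1.
\end{equation}
Conversely, given such functions, $h_n(t)=\int_0^tf_n$ satisfies \eqref{e:h} by a change of variable.
Put $\ell'_n=\ell_nh_n(1)$.
Then $\ell'_n\ge\ell_nh_n(1/\beta_n)=\ell'_{n+1}$, and the numbers $\ell_nh_n(t^i_n/\ell_n)$ show that $\ell'$ is a principal solution.
Iterating \eqref{e:h} recovers $h_n$ from~$\ell'$.
We thus have an affine bijection between principal solutions and bounded non-negative families satisfying \eqref{e:f}.

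In the rest of this section, subsets of $[0,1]$ are taken up to null sets.
An \emph{invariant set} is a family $A=(A_n)$ of sets of positive measure with $A_n=T_n^{-1}A_{n+1}$ and $A_{n+p}=A_n$.

\begin{lemma}\label{l:interval}
If $A$ is an invariant set, then $A_0$ contains a non-empty open interval.
\end{lemma}

\begin{proof}
Let $C_k(t)$ be the interval of numbers whose expansions at position $0$ share their first $km$ digits with that of~$t$.
The map $T_{km-1}\cdots T_0$ sends it affinely onto an interval $C'_k(t)$.
By Lemma~\ref{l:short}, the set of $t$ such that $C'_k(t)$ is shorter than $\eta$ for all $k\ge j$ has measure at most $N_{jm}K^{k-j}g^{-km}$ for each $k\ge j$, so it is a null set.
Hence $A_0$ has a density point $t$ for which infinitely many $C'_k(t)$ have length at least~$\eta$.
The proportion of $A_0$ in these intervals tends to~$1$, so $A_0$ contains a limit of them.
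\end{proof}

Say that $A$ \emph{occupies} $0$ (or $1$) at $n$ if $A_n$ contains a neighbourhood of $0$ (or $1$) in $[0,1]$.
Disjoint invariant sets cannot occupy the same point at the same position.
By \eqref{e:T},
\begin{equation}\label{e:occupy}
\mbox{if $A$ occupies $0$ at $n$, then it occupies $\delta_n$ at $n+1$.}
\end{equation}
Let $\Gamma(A)\subseteq\mathbb Z/p\mathbb Z$ be the set of positions at which $A$ occupies both $0$ and~$1$.
The images of the interval from Lemma~\ref{l:interval} grow until one of them contains a discontinuity of some $T_{n-1}$, and then $n\in\Gamma(A)$.
So $\Gamma(A)$ is not empty.

If all signs are positive, then every invariant set occupies $0$ at all positions, and no two are disjoint.
Otherwise choose $n\in\Gamma(A)$, and let $k(A)$ be the first $k\ge n$ with $s_k=-1$.
Then $A$ occupies $0$ at $k(A)$ and $1$ at $k(A)+1$.
For disjoint $A$ and $A'$, this gives $k(A)\not\equiv k(A')$ modulo~$p$.
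If we had $k(A)\equiv k(A')+1$, then the sign preceding position $k(A)$ would be negative, forcing $k(A)=n\in\Gamma(A)$.
Both sets would then occupy $1$ at $k(A)$, which is impossible.
Hence the largest number $r$ of pairwise disjoint invariant sets is at most $\max\{1,\alpha\}$.

By maximality, $r$ disjoint invariant sets form a partition and cannot be subdivided.
So the families in \eqref{e:f} are those that are constant on each of these sets and have $\int_0^1f_0=1$.
The principal solutions thus form a simplex with $r$ vertices.
If all $r$ constants are positive, then $h_n(t)>0$ for $t>0$, and $\ell'$ is proper.
If $\ell'$ is proper, then \eqref{e:lip} also holds with $\ell$ and $\ell'$ exchanged, for another $M$, and all constants are positive.
So the proper solutions form the relative interior.

Finally, let $r\ge2$, and let $A$ be one of the $r$ sets.
Put $\Delta(A)=\Gamma(A)\cup(\Gamma(A)+1)$.
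By \eqref{e:occupy}, $\Delta(A)$ does not meet $\Gamma(A')$ for any other of the sets~$A'$.
It follows that the $r$ sets $\Delta(A)$ are pairwise disjoint.

Take an interval $I$ in $X_0$ of positive length with $v_\ell(I)\subseteq A_0$.
Its descendants $J$ at position $n$ satisfy $v_\ell(J)\subseteq\ell_nA_n$, so none of them is full.
By \eqref{e:children}, the number of descendants of positive length can increase from position $n-1$ to $n$ only if $n\in\Gamma(A)$.
By Lemma~\ref{l:fib}, a maximal run of $c$ consecutive elements of $\Gamma(A)$ multiplies this number by at most $\lfloor\phi^{c+1}\rfloor<\phi^{c+1}$.
The exponents $c+1$ add up to $\#\Delta(A)$ over a period.
Since there are at least $|I|_\ell B_n$ descendants of positive length at position $n$, we get $g^p<\phi^{\#\Delta(A)}$.
The product of these $r$ inequalities gives $g^{pr}<\phi^p$, which proves Theorem~\ref{t:simplex}.

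\section{Proof of Theorem~\ref{t:char}}
The list of a $p$-periodic base is admissible and has $g(\ba)>1$, so we assume these two conditions.
Let $S(\ba)$ be the set of principal solutions.
It is a compact convex set of finite dimension, and it is non-empty by Lemma~\ref{l:exist}.
By Lemma~\ref{l:derived} and Theorem~\ref{t:simplex}, the list of any $\ell\in S(\ba)$ is a reduction of~$\ba$.
By Lemma~\ref{l:derived}, we have $S(\bb)\subseteq S(\ba)$ for every reduction~$\bb$.

If $\ba$ is prime, then every element of $S(\ba)$ has the list~$\ba$.
By Section~\ref{s:simplex}, $S(\ba)$ is then a simplex equal to its relative interior, hence a point.
Conversely, if $\ba$ is the list of exactly one $p$-periodic base, then $S(\ba)$ consists of one proper solution, again by Section~\ref{s:simplex}.
A reduction $\bb\ne\ba$ would mark a pair, and the elements of the non-empty set $S(\bb)$ would be improper elements of $S(\ba)$.
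So $\ba$ is prime, and the first part is proved.

In particular, every prime reduction $\bb$ has a unique base $\ell^{\bb}\in S(\ba)$.
By Lemma~\ref{l:derived}, it marks $(i,n)$ if and only if the linear function $\ell\mapsto v_\ell(a^i_{\ge n})$ vanishes at $\ell^{\bb}$, whatever blocks are chosen.

Every extreme point $\ell$ of $S(\ba)$ is of the form $\ell^{\bb}$.
Indeed, if $\bb$ is the list of $\ell$, then $\ell$ lies in the relative interior of $S(\bb)\subseteq S(\ba)$.
Thus $S(\bb)=\{\ell\}$, and $\bb$ is prime by the first part.

Consequently, $(i,n)$ is marked by all prime reductions if and only if $\ell\mapsto v_\ell(a^i_{\ge n})$ vanishes on all of $S(\ba)$.
If this happens for some pair, then no principal solution is proper.
Otherwise all these non-negative linear functions are positive on the relative interior of $S(\ba)$, which then consists of bases with list~$\ba$.
This proves the second part.

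\begin{remark}\label{r:known}
Let $p=1$ and $s_0=-1$, and let $a$ be an admissible sequence.
If $a>u$, then by \cite[Theorem~1]{Steiner} there is exactly one $\beta>1$ such that $\ell_n=\beta^{-n}$ is a solution, and $g(a)>1$ by \eqref{e:growth}.
If $a\le u$, then $a$ is smaller than the expansion of $1$ in every base $-\beta$, so $g(a)=1$ by Theorem~\ref{t:simplex}.
If $a>u$ is derived from an admissible $b>u$, then Lemmas~\ref{l:derived} and~\ref{l:exist} and the uniqueness of $\beta$ give $g(b)=g(a)$.
This is why no growth rates appear in Steiner's formulation.
They cannot be omitted from Theorem~\ref{t:char} when $p=2$, by the first example in Section~\ref{s:sharp}.

Now let all signs be positive, and let $\ba$ be an admissible $p$-periodic list whose sequences start with a positive digit and do not end in $\overline0$.
Every companion ends in $\overline0$, so $\ba$ is prime.
Moreover, $g(\ba)>1$ because $\{0^m,10^{m-1}\}^\omega\subseteq X_0$ for large~$m$.
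We recover the existence and uniqueness theorems of \cite{CKMP,SP} for quasi-greedy expansions.
\end{remark}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}
For the first part, let all signs be negative, and let $q_n$ be positive integers with $Q_n=q_0\cdots q_{n-1}\to\infty$.
The list
\begin{equation}\label{e:example}
a^n=q_n\,(q_{n+1}-1)\,0\,(q_{n+3}-1)\,0\cdots
\end{equation}
is derived from the list $b^n=q_nq_{n+1}\cdots$ of the base $(-q_n)$, with $w^k=q_k$.
Suppose that $\sum_kQ_k\phi^{-k}$ converges, and put, for $H\ge0$,
\[
\ell_n=\frac1{Q_n}\Big(H+\sum_{k=n}^\infty Q_k\phi^{-k}\Big).
\]
Then $\ell_n=q_n\ell_{n+1}+\phi^{-n}$ and $\ell_n\ge\phi^{2-n}$.
For $n>i$, let $t^i_n=\ell_n-\phi^{1-n}$ if $n-i$ is odd, and $t^i_n=\phi^{-n}$ if $n-i$ is even.
These numbers are positive and satisfy \eqref{e:sol}.
So every $H\ge0$ gives a base with list $\ba$, and these bases are distinct because $\beta_0=q_0+1/\ell_1$.
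For $q_0q_1\cdots=\overline{21}$ and $H=0$, we obtain the base with period $(-\sqrt5,-\phi^2/\sqrt5)$.
In this case $g(\ba)=\phi$ by Theorem~\ref{t:simplex}, which proves the first part.

For the other two parts, we ignore finite sets.
We construct pairwise disjoint $p$-periodic families $(U_n)$ of finite unions of intervals with $T_n(U_n)\subseteq U_{n+1}$.
The points that eventually fall into these families form disjoint invariant sets, so by Section~\ref{s:simplex} the number of families is at most the number of vertices.

At position $n$, represent $x\in(0,1]$ by the number $y\in(-\ell_n/2,\ell_n/2]$ congruent to $\ell_nx$ modulo~$\ell_n$.
With $e_n=\ell_n-\ell_{n+1}$, the map $T_n$ becomes
\begin{equation}\label{e:local}
y\mapsto\begin{cases}s_ny&\mbox{if}\ y>0,\\s_n(y+e_n)&\mbox{if}\ y\le0,\end{cases}
\end{equation}
as long as the result has absolute value less than $\ell_{n+1}/2$.

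Let $\alpha\ge2$.
The cyclic word of signs splits into $\alpha$ \emph{cores}, of the form ${-}{-}$ or ${+}\cdots{+}{-}$ with at least one plus sign, and some single minus signs.
This is clear if all signs are negative.
Otherwise a maximal run of $c$ minus signs contributes $\lceil c/2\rceil$ to $\alpha$, and together with the plus signs before it, it yields that many cores.
Shifting the positions does not change $r$, so we assume that one of the factors starts at position~$0$.

We choose $e_0,\ldots,e_{p-1}>0$ while following the images $K_n$ of an interval $K_0$ under \eqref{e:local}.
At the start of each factor, the interval has the form $[-L,0]$.
For a single minus sign, take $e_n=L$, which reflects $[-L,0]$ onto itself.

For a core starting at $n$, choose a point $c\in(-L,0)$ and take $e_n=-c$.
The image is an interval $[-L_1,L_2]$, with $c$ sent to~$0$.
Next take $e_{n+1}=L-\omega$, where $0<\omega\le\min\{L_1,L_2\}$.
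Before multiplication by $s_{n+1}$, the part $(0,L_2]$ stays in place and $[-L_1,0]$ moves to $[L_2-\omega,L-\omega]$.
At any remaining positions of the core take $e_k=1$, which has no effect on positive~$y$.
The final minus sign produces $[\omega-L,0]$.
Thus a core glues the two ends of the interval with overlap $\omega$ and cuts the resulting circle open at~$c$.
The orientation is multiplied by the product of the signs.

Fix $\theta\in(\frac34,1)$.
Divide $K_0$ into coloured subintervals, from left to right, as follows:
\[
\begin{array}{lll}
s_0\cdots s_{p-1}=1:&\mbox{colours}\ 1,2,\ldots,\alpha,1,&\mbox{lengths}\ \frac12,1,\ldots,1,\frac12;\\[1ex]
s_0\cdots s_{p-1}=-1:&\mbox{colours}\ 1,2,\ldots,\alpha,\alpha,\ldots,2,1,&\mbox{lengths}\ \frac12,1,\ldots,1,\theta,\ldots,\theta,\frac12.
\end{array}
\]
In the second line, the lengths $1$ and $\theta$ occur $\alpha-1$ times each.
(The first pattern imitates the behaviour of linear mod one maps near a rational rotation; see \cite{Glendinning}.)

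The $j$-th core glues the two end pieces, which have colour $j$ and length $\frac12$, into one interval.
We give this interval the length $\theta$, except in the second pattern for $j\ge2$, where we give it the length~$\theta^2$.
As $\omega<\frac12$, different colours never overlap.
For $j<\alpha$, the $j$-th core cuts at the midpoint of the interval of colour $j+1$ and length~$1$.
The last core cuts at the midpoint of the interval of colour~$1$.
In both cases, taking the orientation into account, $K_p$ equals $\theta K_0$ together with its colouring.

Now put $e_{n+p}=\theta e_n$ and $\ell_n=\sum_{k\ge n}e_k$.
This defines a $p$-periodic base with all $\beta_n>1$.
For $0\le n\le p$, we have $K_n\subseteq[-2\alpha,2\alpha]$ and $\ell_n\ge\theta e_0/(1-\theta)$, where $e_0\ge\frac12$.
Hence \eqref{e:local} describes $T_n$ on $K_n$ when $\theta$ is close to~$1$.
The colours give $\alpha$ disjoint families, so $r=\alpha$ by Theorem~\ref{t:simplex}.

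For the third part, let all signs be negative and fix $r\ge2$.
Let $F_0=0$, $F_1=1,\ldots$ be the Fibonacci numbers, let $m$ be large and even, and put
\[
H=100F_{m+2},\qquad\ell_n=H+F_{m+2-n}\quad(0\le n\le m).
\]
This defines $\beta_0,\ldots,\beta_{m-1}>1$.
We will choose one more entry $\beta_m=b$ and repeat these $m+1$ entries periodically.

For $n<m$ we have $e_n=F_{m-n}$, so \eqref{e:local} maps $[-F_{m+1-n},F_{m-n}]$ onto $[-F_{m-n},F_{m-1-n}]$.
Therefore $\psi=T_{m-1}\cdots T_0$ maps the set $U_0$ represented by $[-F_{m+1},F_m]$ onto $[1-1/\ell_m,1]$.
In the coordinate $Y=\ell_n(x-\frac12)$, the branch $x\mapsto1-\beta_nx$ reads $Y\mapsto-Y-e_n/2$, and $e_0+\cdots+e_{m-1}<H/100$.
It follows that $\psi$ is affine on $[\frac15,\frac45]$, with slope $\ell_0/\ell_m<2$ and $|\psi(x)-x|<\frac1{100}$.

Let $Q=\lfloor F_m^{1/r}/2\rfloor-1$ and $b\in[Q,Q+1]$.
Define $x_j(b)\in(0,1]$ by $x_1\equiv-b$ and $x_{j+1}\equiv-b\,\psi(x_j)$ modulo~$1$.
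We claim that for each $j$ there is an interval of parameters $b$ on which $x_1,\ldots,x_j$ are continuous with values in $[\frac14,\frac34]$, and on which $x_j$ takes all these values.
For $j=1$, take $[Q+\frac14,Q+\frac34]$.
Given such an interval for $j$, the continuous function $b\,\psi(x_j(b))$ takes values below $0.26(Q+1)$ and above $0.74Q$ on it.
For large $m$ these bounds differ by more than $2$, so a subinterval works for $j+1$.
The function also takes an integer value.
We can thus choose $b$ with $x_1,\ldots,x_{r-1}\in[\frac14,\frac34]$ and $x_r=1$.

By induction on $j\le r$, the image of $U_0$ at position $j(m+1)$ is an arc of $\mathbb R/\mathbb Z$ with endpoint $x_j$ and length
\[
\frac{(b\,\ell_0/\ell_m)^j}{\ell_0}\le\frac{F_m}{\ell_0}<\frac1{100}.
\]
It lies in $[\frac15,\frac45]$ for $1\le j<r$, and in $U_0$ for $j=r$.
So the images of $U_0$ give a family $(U_n)$ of period $p=r(m+1)$.
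Its $r$ shifts by multiples of $m+1$ are pairwise disjoint, because an overlap would persist at all later positions, whereas $U_0$ does not meet $[\frac15,\frac45]$.
The simplex therefore has at least $r$ vertices.
The growth rate is at least $Q^{1/(m+1)}$, which tends to $\phi^{1/r}$.
By Theorem~\ref{t:simplex}, there are exactly $r$ vertices for large $m$, and the growth rate tends to $\phi^{1/r}$.
Theorem~\ref{t:sharp} is proved.

\begin{remark}\label{r:series}
The list \eqref{e:example} belongs to a base only if $\sum_kQ_k\phi^{-k}$ converges.
Indeed, for a proper solution put $c_n=\ell_n-t^{n-1}_n$.
Then \eqref{e:sol} gives $\ell_n=q_n\ell_{n+1}+c_{n+1}$, $c_{n+2}=t^{n-1}_{n+1}>0$ and $c_n=c_{n+1}+c_{n+2}$.
As $c_n\to0$, we have $c_n=c\,\phi^{-n}$ with $c>0$, and $\ell_0\ge\sum_kQ_kc_{k+1}$.
When $q_n=2$ for all $n$, the series diverges and \eqref{e:example} is the sequence $2\,\overline{10}$, one of those that Steiner excludes by \eqref{e:steiner}.
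\end{remark}

\end{document}
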